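\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[top=3cm, bottom=3cm, left=2.3cm, right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\mathd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of well-posedness for energy solutions with a
time-dependent singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}
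\maketitle

\begin{abstract}\noindent
We study the SDE
\begin{equation}
  \mathd X_t = b(t,X_t)\,\mathd t + \sqrt2\,\mathd B_t \label{SDE}
\end{equation}
on $\R^d$, $d\ge2$, for a divergence-free distributional drift which may be
supercritical everywhere and still more singular near a compact space-time set
$K$. Gr\"afner \cite{G24} proved that energy solutions which avoid $K$ are
Markov and unique in law, and that H\"older continuous energy solutions avoid
$K$ when $K$ is small. We give a short proof of this theorem. The process is
tested only against smooth functions, and the singular Kolmogorov equation is
never solved. The argument also shows that the H\"older assumption is
unnecessary, so that well-posedness holds among all energy solutions.
\end{abstract}

\section{Introduction}

Fix $T>0$ and put $Q=[0,T]\times\R^d$. The drift is given by an antisymmetric
matrix field $A$ through
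\begin{equation}
  b^i=\mathbf b(A)^i:=\sum_{j=1}^d\partial_jA_{ji},
\end{equation}
and we suppose that, for some $p\in[2,\infty)$ and $q\in[2,\infty]$,
\begin{equation}
  A\in L^q_TL^p,\qquad \alpha:=\frac12-\frac1q-\frac1p>0. \label{excond}
\end{equation}
Gr\"afner and Perkowski \cite{GP24} constructed \emph{energy solutions}
(Definition \ref{def}) under this assumption. They proved uniqueness when $b$ is
the sum of a square-integrable field and the divergence of a bounded matrix, and
also for certain time-independent $A$ which blow up on a small set. For a
similar splitting of $b$, Hao and Zhang \cite{HZ23} showed that the solutions of
the mollified equations converge. Gr\"afner \cite[Theorem 2]{G24} joined the two
regimes of \cite{GP24} and allowed the singular set $K$ to depend on time.
Following an idea of Takanobu \cite{T85}, he stops the process near $K$ and then
shows that $K$ is not reached.

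His proof, the only one known to us, starts from a weak solution $u$ of the
singular backward equation. Most of the work goes into composing this rough
function with $X$. One shows that $u\in C_TL^2$, mollifies $u$, localizes the
resulting commutator, constructs the stopped process
$u(t\wedge\tau,X_{t\wedge\tau})$ as a Cauchy limit, and carries the martingale
property through two limits \cite[Section 3, Lemmas 5 and 6]{G24}.

Our proof has none of these steps. It rests on two observations. First, the
smooth solutions of the \emph{regularized} backward equation solve the true
equation, away from $K$, up to an error which tends to zero weakly in
$L^2_TH^{-1}$. For suitable convex combinations the error tends to zero in norm,
and these combinations are still smooth. Second, a bounded process which is a
local martingale up to an error that is small in probability is close in $L^1$
to a martingale. Together these facts identify the conditional expectations of
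$X$. When applied to cut-off functions around $K$, the same two devices show
that $K$ is not reached, whatever the regularity of the paths.

Several ingredients are borrowed. Pairing the bounded part of $A$ with the
energy inequality, and the square-integrable part of $b$ with the maximum
principle, is the basic estimate of \cite{GP24}. Cut-off functions with weakly
vanishing fluxes appear in \cite[Theorem 4 and Lemma 5]{GP24}, where they are
used to study the generator. Deducing uniqueness for a martingale problem from a
dense range property is classical \cite[Section 4.4]{EK86}. So are the
regularization of an antisymmetric coefficient (see e.g.\ \cite{Z04}) and the
use of functions of small energy to show that a set is polar \cite{FOT11}.

\paragraph{Plan of this work}
Section \ref{sec:prelim} contains the definitions and Theorem \ref{main}, which
is proved in Section \ref{sec:proof}. The existence statement is quoted in
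\cite{G24} from \cite{GP24}. To be self-contained, we prove it in the Appendix.

\paragraph{Notation}
The symbol $\lesssim$ denotes an inequality up to a constant factor, $\Leb$ is
Lebesgue measure, $L^q_TE=L^q([0,T];E)$, and $\|\cdot\|_\infty$ is the supremum
norm. Functions in $C^\infty(Q)$ and $C_c^\infty(Q)$ are smooth up to $t=0$ and
$t=T$ and need not vanish there. Convergence in ucp is convergence in
probability, uniformly on $[0,T]$. A path is in $C^{\alpha-}$ if its H\"older
seminorm $[\,\cdot\,]_\beta$ is finite for all $0<\beta<\alpha$.

\section{Preliminaries and main result}\label{sec:prelim}

For an antisymmetric matrix field $a\in L^2_{\mathrm{loc}}(Q)$ and smooth $u$ we
have $\mathbf b(a)\cdot\nabla u=\nabla\cdot(a\nabla u)$. We write
\[
  \cL_au=\partial_tu+\Delta u+\nabla\cdot(a\nabla u),\qquad \cL=\cL_A .
\]
Since $\|\nabla\cdot F\|_{L^2_TH^{-1}}\le\|F\|_{L^2(Q)}$, the operator $\cL_a$
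maps $C^\infty_c(Q)$ into $L^2_TH^{-1}$. Since $\mathbf b(a)$ is
divergence-free, we also have
\begin{equation}
  \nabla\cdot(a\nabla u)=\nabla\cdot(\mathbf b(a)u). \label{identity}
\end{equation}

Let $\cA$ be the set of sums $a_1+a_2$ of antisymmetric matrix fields
$a_1\in L^\infty(Q)$ and $a_2\in L^2_TH^1$. Let $K\subset Q$ be compact, and let
$B_\varepsilon(K)$ be its open $\varepsilon$-neighbourhood in $\R^{1+d}$. Our
second assumption is that
\begin{equation}
  \text{on each compact subset of $Q\setminus K$, $A$ agrees a.e.\ with some
  element of $\cA$.} \label{local}
\end{equation}

For a continuous process $(X_t)_{t\in[0,T]}$ in $\R^d$, let $(\cF_t)$ be its
completed natural filtration, and set
\[
  \tau^\infty=\inf\{t\in[0,T]:(t,X_t)\in K\},\qquad
  I(f)_t=\int_0^tf(r,X_r)\,\mathd r\quad\text{for } f\in C_c^\infty(Q),
\]
where $\inf\emptyset=\infty$. We say that $X$ \emph{avoids $K$} if
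$\tau^\infty=\infty$ almost surely. We use the solution concept of
\cite{GP24,G24} on the interval $[0,T]$.

\begin{definition}\label{def}
The process $X$ is an \emph{energy solution} of \eqref{SDE} if there are finite
constants $(C_\varepsilon)_{\varepsilon>0}$ such that the following holds for
all $\varepsilon,\delta>0$ and $f\in C_c^\infty(Q)$.
\begin{enumerate}[i.]
\item (Incompressibility.) For all $t\in[0,T]$ and Borel sets $E\subset\R^d$,
\[
  \PP(X_t\in E)\le\varepsilon+C_\varepsilon\Leb(E),\qquad
  \PP(\|I(f)\|_\infty>\delta)\le\varepsilon+C_\varepsilon\delta^{-1}\|f\|_{L^1(Q)}.
\]
\item (Energy estimate.)
\[
  \PP(\|I(f)\|_\infty>\delta)\le\varepsilon
  +C_\varepsilon\delta^{-1}\|f\|_{L^2_TH^{-1}} .
\]
Thus $I$ extends uniquely to a continuous linear map from $L^2_TH^{-1}$ to the
continuous adapted processes with the ucp topology.
\item The process $M^f_t=f(t,X_t)-f(0,X_0)-I(\cL f)_t$ is a local martingale.
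\item Its quadratic variation is
$\langle M^f\rangle_t=2\int_0^t|\nabla f(r,X_r)|^2\,\mathd r$.
\end{enumerate}
\end{definition}

The factor $2$ in iv is the one that corresponds to the noise $\sqrt2B$. It is
not printed in \cite{G24}, and property iv plays no role in our proofs of
uniqueness and avoidance. Note that i forces the law of $X_0$ to be absolutely
continuous.

\begin{theorem}\label{main}
Let $A$ and $K$ satisfy \eqref{excond} and \eqref{local}.
\begin{enumerate}[i.]
\item Every energy solution which avoids $K$ is a Markov process. Two such
solutions with the same initial distribution have the same law.
\item Suppose that $\Leb(B_\varepsilon(K))\lesssim\varepsilon^{1/\alpha}$ for
$\varepsilon\in(0,1)$ or, more generally, that
\begin{equation}
  \liminf_{\varepsilon\to0}\ \varepsilon^{-2}
  \int_{Q\cap B_\varepsilon(K)}(1+|A|^2)<\infty. \label{small}
\end{equation}
Then every energy solution avoids $K$. For each probability measure
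$\mu\ll\Leb$ there is an energy solution with initial distribution $\mu$ and
paths in $C^{\alpha-}$. Hence \eqref{SDE} is well-posed among all energy
solutions, and also among those with paths in $C^{\alpha-}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2]{G24}. There it is assumed that
$g_\varepsilon A\in\cA$ for cut-off functions $g_\varepsilon$ equal to $1$
outside $B_{\varepsilon/2}(K)$, which implies \eqref{local}. The further
assumption made there, that the time slices of $B_\varepsilon(K)$ have uniformly
small measure, is not needed. Part ii is proved in \cite{G24} under the
condition $\Leb(B_\varepsilon(K))\lesssim\varepsilon^{1/\alpha+\delta}$ with
$\delta>0$, and only for solutions in $C^{\alpha-}$. Condition \eqref{small} is
a space-time version of the condition in \cite[Lemma 5]{GP24}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

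We use two classical facts from analysis.
\begin{itemize}
\item \emph{Mazur's lemma} \cite[Corollary 3.8]{B11}. If $x_n\to0$ weakly in a
Banach space, there are finite convex combinations $y_n$ of $\{x_k:k\ge n\}$
with $\|y_n\|\to0$.
\item \emph{The backward equation with smooth data} \cite{F64}. For
$c\in C_c^\infty(Q;\R^d)$ and $h\in C_c^\infty(Q)$, the problem
$\partial_tv+\Delta v+c\cdot\nabla v=-h$, $v(T)=0$, has a solution
$v\in C^\infty(Q)$. This solution and its derivatives decay rapidly in $x$,
uniformly in $t$, and the maximum principle gives
$|v|\le\int_0^T\|h(t)\|_\infty\,\mathd t$.
\end{itemize}
The first lemma supplies our test functions.

\begin{lemma}\label{lem:pde}
Let $a\in\cA$ and let $h\in C_c^\infty(Q)$ satisfy
$\int_0^T\|h(t)\|_\infty\,\mathd t\le1$. There are $u_n\in C^\infty(Q)$ with
\[
  |u_n|\le1,\qquad u_n(T)=0,\qquad \cL_au_n+h\to0\quad\text{in }L^2_TH^{-1}.
\]
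\end{lemma}

\begin{proof}
Write $a=a_1+a_2$ as in the definition of $\cA$. Cutting off and mollifying, we
find antisymmetric $a_1^n,a_2^n\in C_c^\infty(Q)$ such that $a_1^n\to a_1$
boundedly and a.e., and $a_2^n\to a_2$ in $L^2_TH^1$. Let $v_n$ solve
\[
  \cL_{a_1^n+a_2^n}v_n=-h,\qquad v_n(T)=0 .
\]
Then $|v_n|\le1$. Multiply the equation by $v_n$ and integrate over $Q$. The
matrix term vanishes by antisymmetry, so
\[
  \tfrac12\|v_n(0)\|_{L^2}^2+\|\nabla v_n\|_{L^2(Q)}^2=\int_Qhv_n\le\|h\|_{L^1(Q)}.
\]
By \eqref{identity},
\[
  \cL_av_n+h=\nabla\cdot F_n,\qquad
  F_n=(a_1-a_1^n)\nabla v_n+\mathbf b(a_2-a_2^n)\,v_n .
\]
The second term of $F_n$ tends to $0$ in $L^2(Q)$ because $|v_n|\le1$. The first
tends to $0$ weakly in $L^2(Q)$: for $G\in L^2(Q;\R^d)$, dominated convergence
gives
\[
  \Big|\int_QG\cdot(a_1-a_1^n)\nabla v_n\Big|
  \le\|(a_1-a_1^n)G\|_{L^2(Q)}\,\|\nabla v_n\|_{L^2(Q)}\to0 .
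\]
By Mazur's lemma, a sequence of convex combinations of the $F_n$ tends to $0$ in
$L^2(Q)$. Take for $u_n$ the same convex combinations of the $v_n$.
\end{proof}

The energy estimate controls errors only in probability. The next lemma turns
such control into a bound on conditional expectations.

\begin{lemma}\label{lem:stop}
Let $H,R$ be continuous adapted processes such that $|H|\le2$, $R_0=0$ and $H-R$
is a local martingale. Suppose that
$\PP(\|R\|_\infty\ge\varepsilon)\le\varepsilon$. Then, for every $s\in[0,T]$ and
every stopping time $\tau$ with values in $[s,T]$,
\[
  \E\big|\E[H_\tau\mid\cF_s]-H_s\big|\le10\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $N$ be the process $H-R$ stopped when $|R|$ first reaches $\varepsilon$. It
is a bounded local martingale, so $\E[N_\tau\mid\cF_s]=N_s$. Moreover
$\|H-N\|_\infty\le\varepsilon+4\cdot1_{\{\|R\|_\infty\ge\varepsilon\}}$, so
$\E\|H-N\|_\infty\le5\varepsilon$. Use this bound at the times $\tau$ and $s$.
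\end{proof}

We can now show that a small set is not reached.

\begin{lemma}\label{lem:polar}
If \eqref{small} holds, then every energy solution avoids $K$.
\end{lemma}

\begin{proof}
Choose $\varepsilon_n\downarrow0$ such that the sets
$U_n=Q\cap B_{\varepsilon_n}(K)$ satisfy
$\int_{U_n}(1+|A|^2)\lesssim\varepsilon_n^2$. Mollifying the indicator function
of $B_{\varepsilon_n/2}(K)$ at scale $\varepsilon_n/4$ gives
$\varphi_n\in C_c^\infty(Q)$ with
\[
  1_K\le\varphi_n\le1_{U_n},\qquad
  |\partial_t\varphi_n|+|\nabla\varphi_n|\lesssim\varepsilon_n^{-1}1_{U_n}.
\]
The pairs $(\partial_t\varphi_n,(\mathrm{Id}+A)\nabla\varphi_n)$ are bounded in
$L^2(Q)$ and vanish outside $U_n$. Since $\Leb(U_n)\to0$, they tend to $0$
weakly. Hence $\cL\varphi_n\to0$ weakly in $L^2_TH^{-1}$, and Mazur's lemma
gives $w_n\in C_c^\infty(Q)$ with
\[
  1_K\le w_n\le1_{U_n},\qquad \cL w_n\to0\quad\text{in }L^2_TH^{-1}.
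\]
Let $\varepsilon>0$. Since $I(\cL w_n)\to0$ in ucp, Lemma \ref{lem:stop} applies
for large $n$ to $H_t=w_n(t,X_t)$ and $R=I(\cL w_n)$. With $s=0$ and
$\tau=\tau^\infty\wedge T$ we obtain
\[
  \PP(\tau^\infty<\infty)\le\E H_\tau\le\E H_0+10\varepsilon
  \le\PP((0,X_0)\in U_n)+10\varepsilon .
\]
Let $n\to\infty$ and then $\varepsilon\to0$. This gives
$\PP(\tau^\infty<\infty)\le\PP(X_0\in K_0)$, where $K_0=\{x:(0,x)\in K\}$. For
large $n$ we have $[0,\varepsilon_n)\times K_0\subset U_n$, and so
$\varepsilon_n\Leb(K_0)\lesssim\varepsilon_n^2$. Therefore $\Leb(K_0)=0$, and
$\PP(X_0\in K_0)=0$ by absolute continuity.
\end{proof}

The last lemma is the existence result of \cite{GP24}. It does not involve $K$,
and its proof is in the Appendix.

\begin{lemma}\label{lem:exist}
Under \eqref{excond}, every probability measure $\mu\ll\Leb$ is the initial
distribution of an energy solution with paths in $C^{\alpha-}$.
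\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part i.} Let $X^1,X^2$ be energy solutions which avoid $K$. Below, $X$
stands for either of them, and every choice is made for both at once. Fix
$0\le s<t\le T$, $\varepsilon>0$ and $f\in C_c^\infty(\R^d)$ with $|f|\le1$. We
claim that there is $v\in C_c^\infty(\R^d)$, the same for both solutions, such
that
\begin{equation}
  \E\big|\E[f(X_t)\mid\cF_s]-v(X_s)\big|\le11\varepsilon. \label{claim}
\end{equation}

Put $h(r,x)=\theta(r)f(x)$, where $\theta\in C_c^\infty((s,t))$ is a probability
density. Since $X$ is continuous, we can concentrate $\theta$ so close to $t$
that
\begin{equation}
  \E|I(h)_T-f(X_t)|\le\varepsilon. \label{theta}
\end{equation}
The graph of $X$ is almost surely a compact subset of $Q\setminus K$. Exhausting
$Q\setminus K$ by compact sets, we find $\psi\in C_c^\infty(Q)$ with support
disjoint from $K$ such that the event
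\[
  \Gamma=\{\psi(r,X_r)=1\text{ for all }r\in[0,T]\}
\]
has probability at least $1-\varepsilon/2$. For every $g\in L^2_TH^{-1}$,
\begin{equation}
  I(g)=I(\psi g)\quad\text{almost surely on }\Gamma. \label{locality}
\end{equation}
Indeed, this is clear for $g\in C_c^\infty(Q)$, and both sides are continuous in
$g$.

By \eqref{local} we can choose $a\in\cA$ and $\chi\in C_c^\infty(Q;[0,1])$ with
$a=A$ and $\chi=1$ on a neighbourhood of the support of $\psi$. Take $u_n$ from
Lemma \ref{lem:pde} and set $w_n=\chi u_n\in C_c^\infty(Q)$. Then
\[
  \psi\,(\cL w_n+h)=\psi\,(\cL_au_n+h)\to0\quad\text{in }L^2_TH^{-1}.
\]
By \eqref{locality} and the continuity of $I$, we can fix $n$ such that
$R=I(\cL w_n+h)$ satisfies $\PP(\|R\|_\infty\ge\varepsilon)\le\varepsilon$. Let
\[
  H_r=w_n(r,X_r)+I(h)_r .
\]
Then $|H|\le2$, and $H-R=w_n(0,X_0)+M^{w_n}$ is a local martingale. Also
$H_s=w_n(s,X_s)$ and $H_T=I(h)_T$. Lemma \ref{lem:stop} with $\tau=T$, together
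with \eqref{theta}, gives \eqref{claim} with $v=w_n(s,\cdot)$.

By \eqref{claim}, $\E[f(X_t)\mid\cF_s]$ is an $L^1$-limit of functions of $X_s$.
It therefore equals $\E[f(X_t)\mid X_s]$, which is the Markov property. Next,
let $0=t_0<\dots<t_k=s$ and suppose that $(X_{t_0},\dots,X_{t_k})$ has the same
law for both solutions. For a Borel function $\Phi$ with $|\Phi|\le1$,
\eqref{claim} shows that the two values of
\[
  \E[\Phi(X_{t_0},\dots,X_{t_k})f(X_t)]
\]
lie within $11\varepsilon$ of the common number
$\E[\Phi(X_{t_0},\dots,X_{t_k})v(X_{t_k})]$. As $\varepsilon$ is arbitrary, they
are equal. Hence $(X_{t_0},\dots,X_{t_k},X_t)$ has the same law for both
solutions. By induction on $k$, the initial distribution determines all
finite-dimensional distributions.

\emph{Part ii.} We check that the volume bound implies \eqref{small}. Let
$\ell=\min\{p,q\}$. Then $2<\ell<\infty$, $A\in L^\ell(Q\cap B_1(K))$ and
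$1-2/\ell\ge2\alpha$. For $\varepsilon<1$, H\"older's inequality gives
\[
  \int_{Q\cap B_\varepsilon(K)}(1+|A|^2)\lesssim\Leb(B_\varepsilon(K))^{1-2/\ell}
  \lesssim\varepsilon^{(1-2/\ell)/\alpha}\le\varepsilon^2 .
\]
The assertions now follow from Lemma \ref{lem:polar}, Lemma \ref{lem:exist} and
part i.
\end{proof}

\section{Appendix}

The method below is that of \cite{GP24}: the forward-backward martingale
decomposition of Lyons and Zheng \cite{LZ88}, also called the It\^o trick,
followed by tightness. We work directly on $\R^d$.

\begin{proof}[Proof of Lemma \ref{lem:exist}]
\emph{Step 1: smooth drift.} Let $\m$ be the product of Lebesgue measure and
Wiener measure on $\R^d\times C([0,T];\R^d)$, with coordinates $(x,B)$. For an
antisymmetric $a\in C_c^\infty(Q)$, let $Y$ be the pathwise solution of
\[
  Y_t=x+\int_0^t\mathbf b(a)(r,Y_r)\,\mathd r+\sqrt2B_t .
\]
For fixed $B$, the path $Y-\sqrt2B$ solves an ODE with a divergence-free vector
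field. By Liouville's theorem, $x\mapsto Y_t$ preserves Lebesgue measure, so
$(Y_t,B)$ has distribution $\m$ for every $t$. Put $\hat Y_t=Y_{T-t}$ and
$\hat B_t=B_{T-t}-B_T$. Then $(\hat Y_0,\hat B)$ also has distribution $\m$, and
$\hat Y$ solves the equation with noise $\sqrt2\hat B$ and drift
$-\mathbf b(a)(T-\cdot)$.

For $F\in C^\infty(Q;\R^d)$ with bounded derivatives and $s\le t$,
\[
  \int_s^tF(r,Y_r)\cdot\mathd B_r
  +\int_{T-t}^{T-s}F(T-r,\hat Y_r)\cdot\mathd\hat B_r
  =-\sqrt2\int_s^t\nabla\cdot F(r,Y_r)\,\mathd r ,
\]
where the It\^o integrals are taken for fixed $Y_0$ and fixed $\hat Y_0$,
respectively. Indeed, along a partition $(t_i)$ of $[s,t]$ their Riemann sums
add up to
\[
  -\sum_i\big(F(t_{i+1},Y_{t_{i+1}})-F(t_i,Y_{t_i})\big)\cdot(B_{t_{i+1}}-B_{t_i}).
\]
This tends to minus the covariation of $F(\cdot,Y)$ and $B$, which is the
right-hand side by It\^o's formula. All three limits hold in measure on sets of
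finite $\m$-measure.

Apply the Burkholder--Davis--Gundy inequality to each It\^o integral, integrate
over its starting point, and use Minkowski's inequality. Since each $Y_r$ has
distribution $\Leb$, we get for $\ell\in[2,\infty)$
\begin{equation}
  \Big\|\sup_{t'\in[s,t]}\Big|\int_s^{t'}\nabla\cdot F(r,Y_r)\,\mathd r\Big|\,\Big\|_{L^\ell(\m)}
  \lesssim\Big(\int_s^t\|F(r)\|_{L^\ell}^2\,\mathd r\Big)^{1/2}, \label{trick}
\end{equation}
with a constant that does not depend on $a$.

\emph{Step 2: uniform bounds.} By truncation and mollification, choose
antisymmetric $A^n\in C_c^\infty(Q)$ which are bounded in $L^q_TL^p$ and
converge to $A$ in $L^2_{\mathrm{loc}}(Q)$. Let $X^n$ be the process $Y$ for
$a=A^n$, and let $I^n$ be the map $I$ for $X^n$. Any $f\in C_c^\infty(Q)$ can be
written as $f=g-\nabla\cdot\nabla g$ with $g=(1-\Delta)^{-1}f$, and
$\|g\|_{L^2_TH^1}=\|f\|_{L^2_TH^{-1}}$. The invariance of Lebesgue measure and
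\eqref{trick} with $F=\nabla g$ give
\[
  \int\|I^n(f)\|_\infty\,\mathd\m\le\|f\|_{L^1(Q)},\qquad
  \int\|I^n(f)\|_\infty^2\,\mathd\m\lesssim\|f\|_{L^2_TH^{-1}}^2 .
\]
Let $\eta$ be the density of $\mu$ and put $\PP=\eta(x)\m$. Given
$\varepsilon>0$, choose $c$ with $\mu(\eta>c)\le\varepsilon$. Then
$\PP(\Gamma)\le\varepsilon+\min\{1,c\,\m(\Gamma)\}$ for every event $\Gamma$. By
Markov's inequality and $\min\{1,z^2\}\le z$ for $z\ge0$, the processes $X^n$
satisfy properties i and ii of Definition \ref{def} under $\PP$, with constants
independent of $n$.

Next, apply \eqref{trick} with $\ell=p$ to the columns of $A^n$. Together with
H\"older's inequality in time and the moments of Brownian increments, this gives
\[
  \E\big[1_{\{\eta(x)\le c\}}|X^n_t-X^n_s|^p\big]
  \lesssim(1+c)\,|t-s|^{p(1/2-1/q)}=(1+c)\,|t-s|^{1+\alpha p}.
\]
By Kolmogorov's continuity criterion,
$\sup_n\E\big[1_{\{\eta(x)\le c\}}[X^n]_\beta^p\big]<\infty$ for
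$0<\beta<\alpha$. As $c$ can be taken arbitrarily large,
\begin{equation}
  \lim_{\lambda\to\infty}\sup_n\PP([X^n]_\beta>\lambda)=0,\qquad 0<\beta<\alpha.
  \label{tight}
\end{equation}

\emph{Step 3: the limit.} By \eqref{tight} and $X^n_0\sim\mu$, the laws of the
$X^n$ are tight on $C([0,T];\R^d)$. After passing to a subsequence and to a
Skorokhod representation, we may assume that $X^n\to X$ uniformly, almost
surely. Then $X_0\sim\mu$. The events in \eqref{tight} and in properties i and
ii are open subsets of path space when $E$ is open, so these bounds pass to $X$
by the portmanteau theorem. Outer regularity of Lebesgue measure extends i to
Borel sets $E$. Thus $X$ satisfies i and ii, and its paths are in $C^{\alpha-}$.

Fix $f\in C_c^\infty(Q)$ and put $f_n=\cL_{A^n}f\in C_c^\infty(Q)$. Then
$f_n\to\cL f$ in $L^2_TH^{-1}$. In the decomposition
\[
  I^n(f_n)-I(\cL f)=I^n(f_n-f_k)+\big(I^n(f_k)-I(f_k)\big)+I(f_k-\cL f),
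\]
let first $n\to\infty$ and then $k\to\infty$. The middle term vanishes because
$X^n\to X$, and the other two vanish by the uniform energy estimate. Hence
\[
  M^n:=f(\cdot,X^n)-f(0,X_0^n)-I^n(f_n)\to M^f\quad\text{in ucp}.
\]
By It\^o's formula, $M^n$ and $(M^n)^2-2I^n(|\nabla f|^2)$ are martingales in
the filtration of $X^n$. They are bounded in $L^2(\PP)$ uniformly in $n$,
because $\langle M^n\rangle_T\le2T\|\nabla f\|_\infty^2$. Their increments over
$[s,t]$ are orthogonal to every bounded continuous function of $X^n|_{[0,s]}$,
and this relation passes to the limit by uniform integrability. So $M^f$ and
$(M^f)^2-2I(|\nabla f|^2)$ are martingales in the filtration of $X$, which
proves iii and iv.

If $A\in L^q_{\mathrm{loc}}(\R_+;L^p)$, one sequence $(A^n)$ serves for all $T$.
The laws of the $X^n$ are then tight on $C(\R_+;\R^d)$, and the limit has the
stated properties on every bounded time interval.
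\end{proof}

\begin{thebibliography}{FOT11}

\bibitem[Bre11]{B11}
H.~Brezis.
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}.
Springer, 2011.

\bibitem[EK86]{EK86}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem[Fri64]{F64}
A.~Friedman.
\emph{Partial Differential Equations of Parabolic Type}.
Prentice-Hall, 1964.

\bibitem[FOT11]{FOT11}
M.~Fukushima, Y.~Oshima and M.~Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}.
Second edition, De Gruyter, 2011.

\bibitem[Gr\"a24]{G24}
L.~Gr\"afner.
Energy solutions to SDEs with supercritical distributional drift: An extension
and weak convergence rates.
arXiv:2407.09222, 2024.

\bibitem[GP24]{GP24}
L.~Gr\"afner and N.~Perkowski.
Weak well-posedness of energy solutions to singular SDEs with supercritical
distributional drift.
arXiv:2407.09046, 2024.

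\bibitem[HZ23]{HZ23}
Z.~Hao and X.~Zhang.
SDEs with supercritical distributional drifts.
arXiv:2312.11145, 2023.

\bibitem[LZ88]{LZ88}
T.~J. Lyons and W.~Zheng.
A crossing estimate for the canonical process on a Dirichlet space and a
tightness result.
\emph{Ast\'erisque}, 157--158:249--271, 1988.

\bibitem[Tak85]{T85}
S.~Takanobu.
On the existence and uniqueness of SDE describing an $n$-particle system
interacting via a singular potential.
\emph{Proc. Japan Acad. Ser. A Math. Sci.}, 61:287--290, 1985.

\bibitem[Zhi04]{Z04}
V.~V. Zhikov.
Remarks on the uniqueness of a solution of the Dirichlet problem for
second-order elliptic equations with lower-order terms.
\emph{Funct. Anal. Appl.}, 38:173--183, 2004.

\end{thebibliography}

\end{document}
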